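# Optimal Change-Point Detection and Localization without Knowing the Distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We observe $n$ independent real variables whose distribution is piecewise constant in time and otherwise unknown. Consider a change-point of Hellinger size $h$, at distance $\ell$ from its nearest neighbour. Even with both distributions revealed, detecting it without false alarms requires $\ell h^2\gtrsim\log(n/\ell)$, and it cannot be localized more precisely than $1/h^2$. We determine what it costs not to know the distributions. For a shift in any log-concave noise, the cost is a universal constant. For a monotone likelihood ratio, the detection threshold is of order $\sqrt{\log n\,\log(n/\ell)}$ and the localization rate is $h^{-2}+\log(\ell)/(\ell h^4)$. If the level sets of the likelihood ratio consist of $m\le\ell^{1/3}$ intervals, the threshold is $m\log\ell+\log(n/\ell)$ and the rate is $1/h^2$. One procedure attains all these rates. Its only input is a level, it runs in quasi-linear time, it controls spurious detections under every distribution, and it tolerates any number of undetectable change-points. Finally, when $\ell h^2$ is large compared to $m\log n$, a post-processing step recovers, in total variation, the posterior distribution of a statistician who knows both laws.

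## 1 Introduction

From Page [19] and Hinkley [12] onwards, the sharpest results in change-point analysis have concerned specified parametric families. For a piecewise constant mean in Gaussian noise, Verzelen, Fromont, Lerasle and Reynaud-Bouret [22] identified the optimal rates. A jump of height $\Delta$, at distance $\ell$ from the other jumps, is detectable once $\ell\Delta^2\gtrsim\log(n/\ell)$. It can then be localized with an exponential tail at scale $\Delta^{-2}$, whatever the other jumps are. They asked for a theory of the same precision in other models. We give one for real observations with unknown distributions.

### 1.1 Model and classes of changes

Let $Y_1,\dots,Y_n$ be independent. There are integers $1=\tau_0<\tau_1<\dots<\tau_{K+1}=n+1$ and laws $P_1,\dots,P_{K+1}$ on $\mathbb R$, with $P_k\ne P_{k+1}$, such that
$$Y_i\sim P_k\qquad\text{for }\tau_{k-1}\le i<\tau_k .$$
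All these quantities are unknown. The *length* of $\tau_k$ is $\ell_k=(\tau_k-\tau_{k-1})\wedge(\tau_{k+1}-\tau_k)$. Its *size* is $h_k=h(P_k,P_{k+1})$, where
$$h^2(P,Q)=\tfrac12\int(\sqrt{dP}-\sqrt{dQ})^2 .$$
We call $\ell_kh_k^2$ its *energy*. For a shift $\Delta$ in standard Gaussian noise, $h^2=1-e^{-\Delta^2/8}$. We write $\kappa(P,Q)$ for the Kolmogorov distance.

Given a pair $(P,Q)$, put $M=(P+Q)/2$ and define $u:\mathbb R\to[-1,1]$ by $dP=(1-u)dM$ and $dQ=(1+u)dM$. This is an increasing transform of the likelihood ratio. We consider three classes of pairs.

**Shifts, $\mathcal S_R$.** Here $Q$ is a translate of $P$. The density $p$ of $P$ is positive and locally absolutely continuous on an open interval, and vanishes outside it. With $F$ the distribution function, it satisfies the Csörgő–Révész condition [7]
$$|p'|\,\big(F\wedge(1-F)\big)\le R\,p^2\quad\text{a.e.}$$
Every log-concave law qualifies with $R=1$, since $p\circ F^{-1}$ is then concave. Student, Cauchy, Pareto, gamma and beta laws qualify with finite $R$. No moment, symmetry or finite Fisher information is required.

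**Monotone likelihood ratios, $\mathcal M$.** Here $u$ has a monotone version. This covers every natural one-parameter exponential family, with an arbitrary unknown base measure, and changes by proportional hazards.

**Likelihood ratios with $m$ crossings, $\mathcal C_m$.** For some version of $u$, each *level set* $\{u>t\}$ or $\{u<-t\}$, $t>0$, is a union of at most $m$ intervals. We have $\mathcal M\subset\mathcal C_1$. Any two Gaussian laws form a pair in $\mathcal C_2$. Two $r$-component Gaussian mixtures with a common variance form a pair in $\mathcal C_{2r}$.

### 1.2 Statistical problems

Fix a level $\alpha\in(0,1/100]$ and write
$$x_\ell=\log\frac{n}{\ell\alpha},\qquad \Lambda_m(\ell)=m\log\Big(e+\frac{\ell}{m}\Big).$$
We use the three requirements of [22].

- **(NoSp)** No two estimated change-points have the same nearest true change-point, and none is returned if $K=0$.
- **(Detec)** Every change-point with enough energy is found, with no assumption on the others.
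- **(Loc)** The error on each such change-point has an exponential tail at the optimal scale.

### 1.3 State of the art

Nonparametric estimators of one change-point were studied by Carlstein [4] and Dümbgen [10]. Ritov [21] obtained asymptotic efficiency for two fixed unknown distributions.

For several change-points, Zou et al. [24] analysed a nonparametric likelihood. Madrid Padilla et al. [17] obtained rates in Kolmogorov distance that are minimax up to logarithms, and Pilliat et al. [20] sharpened the detection condition to $\ell\kappa^2\gtrsim\log(n/\ell)$. Cho and Kirch [5] treat mean changes under heavy tails and dependence. Jang and Walther [15] and Davis and Walther [8] combine distribution-free error control with sharp constants in the Gaussian case.

These guarantees are expressed through a mean difference or a Kolmogorov distance, and can be far from what a given pair allows. For a shift $\Delta$ in uniform noise, or a change from Bernoulli$(\Delta)$ to Bernoulli$(2\Delta)$, they require $\ell\gtrsim\Delta^{-2}$ and give an error $\Delta^{-2}$. In both examples $h^{-2}\asymp|\Delta|^{-1}$. Learned scores are used by Londschien et al. [16] and by Hore and Ramdas [13]. To our knowledge, the energy needed to match the true likelihood ratio has not been determined.

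The closest results concern the estimation of a centre of symmetry. Compton and Valiant [6] attain the Hellinger two-point rate up to logarithms for symmetric log-concave mixtures. Wang and Gao [23] attain it up to constants for symmetric log-concave densities, by expressing the Hellinger modulus through dyadic quantiles. Our treatment of $\mathcal S_R$ uses a bound of the same kind.

### 1.4 Our contribution

**Optimal rates.** We establish the following table. Upper and lower bounds match up to universal constants (depending on $R$ in the first row), among procedures that control false alarms under every distribution.

| Class of $(P_k,P_{k+1})$ | Detection threshold for $\ell h^2$ | Localization error |
|---|---|---|
| $\mathcal S_R$ | $x_\ell$ | $h^{-2}$ |
| $\mathcal M$ | $x_\ell+\sqrt{x_\ell\log\ell}$ | $h^{-2}+\log(\ell)/(\ell h^4)$ |
| $\mathcal C_m$, $m\le\ell^{1/3}$ | $x_\ell+m\log\ell$ | $h^{-2}$ |

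The first row is optimal for each individual pair. In the first and third rows, a detectable change-point is localized at the parametric rate, as in [22]. The second row has an intermediate phase, in which detection is possible but parametric localization is not.

**One procedure.** A single method attains the whole table, and each change-point may belong to a different class. The method also has guarantees for pairs outside these classes.

**Recovery of the oracle posterior.** Uniformly over $\mathcal C_m$, an energy large compared to $m\log n$ suffices to reproduce the posterior distribution of $\tau_k$ computed from the true laws.

### 1.5 Notation and organization of the paper

The letters $c,C$ denote positive constants that may change between lines. Unless stated otherwise they are universal, as are those implicit in $\lesssim$ and $\asymp$. We write $Pf=\int f\,dP$, and $\|\cdot\|$, $\langle\cdot,\cdot\rangle$ refer to $L^2(M)$. With $\psi(t)=1-\sqrt{1-t^2}$,
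$$h^2(P,Q)=\int\psi(u)\,dM,\qquad \tfrac12\|u\|^2\le h^2(P,Q)\le\|u\|^2. \tag{1}$$
For a finite partition $\pi$, $P^\pi$ is the vector of cell probabilities and $h_\pi=h(P^\pi,Q^\pi)$.

Section 2 contains the lower bounds. Section 3 describes the procedure and states the main theorem. Section 4 treats the posterior distribution, and Section 5 discusses limitations. Proofs are in Sections 6 and 7.

## 2 Impossibility results

A procedure is *valid* if, for every i.i.d. sample, it returns no change-point with probability at least $1-\alpha$. This is weaker than (NoSp).

Let $\ell\le n/2$. A *planted configuration* for $(P,Q)$ has $\ell$ consecutive observations from $P$, followed by $\ell$ from $Q$, all others being drawn from $M$. Its central change-point has length $\ell$. A procedure *misses* a class of pairs if, for some pair in the class and some planted configuration, it returns no change-point with probability at least $1/2$.

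### 2.1 Known distributions

**Proposition 1.** *Let $P\ne Q$ and $h=h(P,Q)$. The procedures below may depend on $P$ and $Q$.*

*(i) If $\ell h^2\le c\,x_\ell$, every valid procedure misses $\{(P,Q)\}$.*

*(ii) Let $K=1$, $(P_1,P_2)=(P,Q)$, and let $t,r$ be integers with $2\le t<t+2r\le n$. Every estimator satisfies*
$$\max_{\tau_1\in\{t,t+2r\}}\mathbb P(|\hat\tau-\tau_1|\ge r)\ge\tfrac14(1-h^2)^{4r}.$$

For $h^2\le1/2$, the best possible tail is therefore exponential at scale $h^{-2}$.

### 2.2 Unknown distributions

For a class $\mathcal F$, let $\mathcal F[h_0]$ be the set of its pairs with $h_0^2\le h^2\le6h_0^2$.

**Proposition 2.** *Let $\ell\ge128m$ and $1/\ell\le h_0^2\le1/2$. Put*
$$s_m=h_0^2\wedge\frac{\ell h_0^4}{\Lambda_m(\ell)} .$$

*(i) If $\ell s_1\le c\,x_\ell$, every valid procedure misses $\mathcal M[h_0]$.*

*(ii) If $m\le\ell^{1/3}$ and $\ell h_0^2\le c\,m\log\ell$, every valid procedure misses $\mathcal C_m[h_0]$.*

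*(iii) Let $K=1$, $n=4\ell$, and let $r\le\ell\wedge(c/s_m)$ be a positive integer. For every estimator there are a pair in $\mathcal C_m[h_0]$ and $\tau_1\in\{\ell+1,\ell+1+2r\}$ such that $\mathbb P(|\hat\tau-\tau_1|\ge r)\ge1/4$. If $m=1$, the pair can be taken in $\mathcal M[h_0]$.*

A monotone likelihood ratio can spread its information over $\log\ell$ tail scales. The problem then behaves like one of dimension $\log\ell$. The square root in the threshold is the usual one in signal detection [2, 14], and the localization rate reflects the trade-off between training and test samples studied in [11].

## 3 A distribution-free procedure

We attach an independent uniform variable to each observation and use it to break ties. This changes neither $h$ nor membership in $\mathcal M$ or $\mathcal C_m$. In constructions based on ranks, we may thus treat all laws as atomless.

A *score* is a measurable function $f$ with values in $[-1,1]$. Relative to $(P,Q)$, define
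$$\delta(f)=Qf-Pf,\qquad V(f)=\operatorname{Var}_Pf+\operatorname{Var}_Qf,\qquad S(f)=\frac{\delta(f)^2}{V(f)+|\delta(f)|},$$
with $0/0=0$. Let $a=(Pf+Qf)/2$. The Cauchy–Schwarz inequality gives $\delta^2\le4h^2(P+Q)(f-a)^2=4h^2(V+\delta^2/2)$. As $|\delta|\le2$,
$$S(f)\le4h^2(P,Q). \tag{2}$$
The procedure learns scores with large $S$ on one third of the data, tests with them on another third, and localizes on the last.

### 3.1 Learning step

The learner receives $y\ge1$ and two samples $X_1,\dots,X_N$ and $X'_1,\dots,X'_N$, where $N\ge4$ is a power of two. Let $k_0$ be the smallest power of two that is at least $1000y$.

Pool the first halves of the two samples and order these $N$ points. Cutting the line at the first $N-1$ of them gives $N$ right-closed *elementary cells*, each containing one point. A *dyadic partition* is obtained from the whole line by repeatedly splitting a cell into two intervals with equally many elementary cells. Let $\hat P,\hat Q$ be the empirical laws of the second halves, and put $\hat h_\pi=h(\hat P^\pi,\hat Q^\pi)$.

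The learner returns the following scores.

**(L1) Threshold.** The score $\mathbf 1\{\cdot\le z\}$, where $z$ maximizes the absolute difference between the empirical distribution functions of the two samples.

**(L2) Spacings.** Let $z_j$ be the order statistic of rank $N2^{-j}$ in the first sample. For every $J\ge2$ with $k_0\le N2^{-J}<2^{\lceil y\rceil}k_0$, return $\mathbf 1\{\cdot\le z_J\}$ and $\varphi_J/\|\varphi_J\|_\infty$, where
$$\varphi_J=\sum_{j=2}^J\frac{\mathbf 1\{\cdot\le z_j\}}{z_{j-1}-z_j}.$$
Omit the latter if a denominator vanishes. Return also the corresponding scores for the upper tail.

**(L3) Tail histogram.** If $k_0\le N/2$, cut at the pooled ranks $j$ and $N-j$, for all powers of two $j\in[k_0,N/2]$. Let $w_I$ be the proportion of elementary cells in a cell $I$. Return the function equal to $(\hat Q(I)-\hat P(I))/(6w_I)$ on $I$, clipped to $[-1,1]$.

**(L4) Tree.** With $\eta=1/100$, choose among dyadic partitions
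$$\hat\pi\in\arg\max_\pi\Big\{\hat h_\pi^2-\frac{96|\pi|}{\eta N}\Big\}. \tag{3}$$
Return the function equal to $(\hat Q(I)-\hat P(I))/(\hat Q(I)+\hat P(I))$ on $I\in\hat\pi$. The criterion is additive over cells, so bottom-up pruning computes $\hat\pi$ in linear time after sorting, as in dyadic CART [9].

### 3.2 Testing, pruning and local improvement

Split the indices into folds $0,1,2$ according to their residue modulo $3$. For a power of two $N\ge4$, consider the blocks $B_a=\{3N(a-1)+1,\dots,3Na\}$. A *window* $W=(N,a)$ is a choice such that $B_{a-2},\dots,B_{a+2}\subset\{1,\dots,n\}$. Its *core* $I_W$, *span* $J_W$ and *guard* $G_W$ are the unions of the $3$, $5$ and $9$ blocks centred at $B_a$. Put $y_N=10x_N$.

1. **Learning.** For each window, run the learner with $y=y_N$ on the fold-0 data of $B_{a-1}$ and $B_{a+1}$. The dictionary $\mathcal D_W$ collects the scores of all windows whose central block contains that of $W$, including $W$ itself.

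2. **Testing.** Pair the fold-1 data of $B_{a-1}$ and $B_{a+1}$ as $(X_i,X_i')_{i\le N}$. For $f\in\mathcal D_W$, put $g_i=f(X_i')-f(X_i)$. Call $W$ *active* if some $f\in\mathcal D_W$ satisfies
$$\Big|\sum_ig_i\Big|\ge100\Big(\sqrt{y_N\textstyle\sum_ig_i^2}+y_N\Big). \tag{4}$$
Let $f_W$ be one such score.

3. **Pruning.** Examine the active windows by increasing $N$. Keep a window if its guard is disjoint from the guards of those already kept.

4. **Local improvement.** For a kept window, let $\mu_-,\mu_+$ be the means of $f_W$ over the fold-1 data of $B_{a-2}$ and $B_{a+2}$. Report the interval $I_W$ and the estimate
$$\hat\tau_W\in\arg\min_{t\in I_W}\ \operatorname{sign}(\mu_+-\mu_-)\sum_{\substack{i\in I_W,\ i<t\\ i\text{ in fold }2}}\Big(f_W(Y_i)-\frac{\mu_-+\mu_+}{2}\Big).$$

Pruning from the finest scale upwards comes from [22, 20]. The dictionary is what separates the scale of learning from the scale of testing. A score learned on a long window may be spoiled by other change-points, but it is used only if it passes a test on independent data. Passing at a fine scale certifies that $S(f)$ is large.

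There are at most $5y_N$ scores per window and $\log_2(n/N)$ scales from $N$ upwards, so $|\mathcal D_W|\le y_N^2$. A score is evaluated in $O(\log n)$ operations. The total cost is $O(n\log^4(n/\alpha))$.

### 3.3 Main result

Define $H_m(P,Q)=h(P,Q)$ if $(P,Q)\in\mathcal C_m$. Otherwise, let $H_m(P,Q)$ be the supremum of $h_\pi$ over partitions into at most $m$ intervals. Write $d(\hat{\boldsymbol\tau},\tau_k)$ for the distance from $\tau_k$ to the nearest estimate.

**Theorem 1.** *For every $K$, all positions and all laws $P_1,\dots,P_{K+1}$, there is an event $\mathcal A$ of probability at least $1-\alpha$ with the following properties.*

**(NoSp)** *holds on $\mathcal A$, and each reported interval contains a true change-point.*

*Let $k$ and $s>0$ satisfy*
$$\ell_k\,s\ge C\,x_{\ell_k} \tag{5}$$
*and one of the following conditions:*

*(a) $s=\kappa^2(P_k,P_{k+1})$;*

*(b) $(P_k,P_{k+1})\in\mathcal S_R$ and $s=h_k^2$;*

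*(c) $(P_k,P_{k+1})\in\mathcal M$ and $s=h_k^2\wedge\big(\ell_kh_k^4/\log(e\ell_k)\big)$;*

*(d) $s=H_m^2(P_k,P_{k+1})$ for some $m$ with $\ell_ks\ge C\Lambda_m(\ell_k)$.*

**(Detec)** *On $\mathcal A$, $\tau_k$ lies in a reported interval that contains no other change-point and has length at most $Cs^{-1}\log(ns/\alpha)$.*

**(Loc)** *For all $r>0$,*
$$\mathbb P\big(\mathcal A\cap\{d(\hat{\boldsymbol\tau},\tau_k)\ge r\}\big)\le3e^{-crs}.$$

*The constants are universal, except in case (b), where they depend only on $R$.*

Cases (b), (c) and (d), together with Propositions 1 and 2, give the table of Section 1.4. Case (d) allows any $m$, and Proposition 2(iii) shows that the term $\Lambda_m(\ell)$ cannot be reduced if the rate $h^{-2}$ is to be kept.

Cases (a) and (d) apply to arbitrary pairs. Case (a) gives the rate $\kappa^{-2}$ with no logarithm. Since $H_m\to h$ as $m\to\infty$, case (d) gives the rate $h^{-2}$, with a universal constant, for every fixed pair once $\ell h^2\ge Cx_\ell$ and $\ell$ exceeds a constant depending on the pair.

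If every $\tau_k$ satisfies the conditions with some $s_k$, then exactly $K$ points are returned on $\mathcal A$. Integrating (Loc) gives
$$\mathbb E\Big[\mathbf 1_{\mathcal A}\sum_k|\hat\tau_k-\tau_k|\Big]\lesssim\sum_k\frac1{s_k},\qquad \mathbb E\Big[\mathbf 1_{\mathcal A}\max_k|\hat\tau_k-\tau_k|\Big]\lesssim\frac{\log(eK)}{\min_ks_k}.$$

## 4 Post-processing and the oracle posterior

Consider an oracle who knows densities $p,q$ of $P_k,P_{k+1}$ and all the other change-points. Under a uniform prior, its posterior distribution for $\tau_k$ is
$$\nu_k^*(t)\propto\prod_{\tau_{k-1}\le i<t}p(Y_i)\prod_{t\le i<\tau_{k+1}}q(Y_i),\qquad\tau_{k-1}<t<\tau_{k+1}.$$

Our post-processing has parameters $m$, $\eta\le1/100$ and $A\ge10$. For a kept window $W$ of scale $N$, let $N'$ be the smallest power of two that is at least $AmN\log(n/\alpha)/y_N$. Compute (3), with this $\eta$, from the $N'$ observations preceding $J_W$ and the $N'$ following it. On $I\in\hat\pi$, put
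$$\omega=\frac{(1-\eta)\hat Q(I)+\eta\hat P(I)}{(1-\eta)\hat P(I)+\eta\hat Q(I)},$$
where now $0/0=1$. Define $\hat\nu_W(t)\propto\prod_{i\in J_W,\,i\ge t}\omega(Y_i)$ for $t\in J_W$. If the required observations do not exist, choose $\hat\nu_W$ arbitrarily.

**Theorem 2.** *For every $\varepsilon\in(0,1)$ there are $\eta$, $A$ and $C_\varepsilon$, depending only on $\varepsilon$, such that the following holds. If $(P_k,P_{k+1})\in\mathcal C_m$ and $\ell_kh_k^2\ge C_\varepsilon m\log(n/\alpha)$, then*
$$\mathbb E\big[\mathbf 1_{\mathcal A}\,\|\hat\nu_W-\nu_k^*\|_{TV}\big]\le\varepsilon,$$
*where $W$ is the kept window whose core contains $\tau_k$.*

For any loss with values in $[0,1]$, the Bayes decision under $\hat\nu_W$ thus has, on $\mathcal A$, an expected excess oracle posterior loss of at most $2\varepsilon$. Unlike the fixed-distribution asymptotics of [21], the statement is uniform over the class and covers all sizes $h_k$.

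## 5 Discussion

**Comparison with the Gaussian theory.** For Gaussian shifts with $|\Delta|\lesssim1$, Theorem 1 recovers the multiple change-point rates of [22] without knowledge of the noise. For i.i.d. heavy-tailed noise, the localization tail remains exponential. Two features of [22] are not retained. Observations must be identically distributed within a segment. Segments of length $\ell\ll x_\ell$ are not detected, however large the jump; Proposition 1(i) shows that validity under every distribution rules out such a guarantee.

**Other sample spaces.** The analysis of steps 2–4 (Proposition 4) uses only that the scores are bounded, few in number, and learned on fold 0. It applies to any such learner on any sample space.

**Open problems.** Our numerical constants are chosen for the proofs and are too conservative for practice. We do not determine the exact leading constants for detection, nor the detection threshold over $\mathcal C_m$ when $m>\ell^{1/3}$.

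## 6 Proofs of the lower bounds

The first lemma is a form of Ingster's truncated second moment method [14].

**Lemma 1.** *Consider a prior on pairs with a common midpoint $M$, and let $\mathbf Q$ be the mixture of the laws $P^{\otimes\ell}\otimes Q^{\otimes\ell}$. If $\mathrm{KL}(\mathbf Q\|M^{\otimes2\ell})\le c\,x_\ell$, every valid procedure misses the support of the prior.*

*Proof.* Choose $B=\lfloor n/(2\ell)\rfloor$ disjoint stretches of length $2\ell$. Let $L=d\mathbf Q/dM^{\otimes2\ell}$, and let $L_b$ be its value on stretch $b$. Put $\theta=\sqrt{B/\alpha}$ and $\bar L=B^{-1}\sum_bL_b\mathbf 1\{L_b\le\theta\}$. Under $M^{\otimes n}$, the mean of $\bar L$ is at most $1$ and its variance is at most $\theta/B$.

Plant $\mathbf Q$ on a uniformly chosen stretch. By validity and Cauchy–Schwarz, the probability of returning a change-point is at most
$$\mathbf Q(L>\theta)+\alpha+\sqrt{\alpha\theta/B}\le\mathbf Q(L>\theta)+\tfrac13 .$$
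Since $t\log(1/t)\le1-t$, Pinsker's inequality gives $\mathbf Q(\log L)_+\le\mathrm{KL}+\sqrt{\mathrm{KL}/2}$. Also $\log\theta\ge x_\ell/3\ge1$. For small $c$, Markov's inequality yields $\mathbf Q(L>\theta)\le1/6$. ∎

### 6.1 Proof of Proposition 1

Both $\mathrm{KL}(P\|M)$ and $\mathrm{KL}(Q\|M)$ are at most $\|u\|^2\le2h^2$, so Lemma 1 gives (i). In (ii), the two joint laws have Hellinger affinity $(1-h^2)^{2r}$. The two error probabilities of any test sum to at least half the squared affinity. The events $|\hat\tau-t|<r$ and $|\hat\tau-t-2r|<r$ are disjoint, which proves (ii). ∎

### 6.2 Proof of Proposition 2

**Lemma 2.** *There is a prior on $\mathcal C_m[h_0]$, supported on $\mathcal M[h_0]$ if $m=1$, with a common midpoint $M$ and the following property. If $\mathcal Y$ consists of fixed numbers of independent draws from $P$ and from $Q$, at most $4\ell$ in total, then*
$$\mathbb E\big\|\mathbb E[u\mid\mathcal Y]\big\|^2\lesssim s_m .$$

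*Proof.* Let $M$ be uniform on $[0,m]$. If $\ell h_0^2\ge c\Lambda_m(\ell)$, then $s_m\asymp h_0^2$. It suffices to take $u=-\sqrt2h_0$ on the left half and $u=\sqrt2h_0$ on the right half.

Otherwise, let $J\ge1$ be the largest integer with $4^J\le\ell/(32m)$. Then $mJ\asymp\Lambda_m(\ell)$. For $i\le m$ and $j\le J$, define
$$e_{i,j}=\sqrt m\,2^j\big(\mathbf 1_{(i-4^{-j}/2,\;i]}-\mathbf 1_{(i-1,\;i-1+4^{-j}/2]}\big).$$
List these functions lexicographically as $e_1,\dots,e_{mJ}$. They are centred, have norm $1$, and satisfy $0\le\langle e_a,e_b\rangle\le2^{-|a-b|}$. Their Gram matrix has norm at most $3$.

Put $d=\lceil\ell h_0^2\rceil$, $\beta=2h_0^2/d\le2/\ell$ and $g=\lfloor mJ/d\rfloor$. For small $c$, we have $g\ge1$ and $g\asymp\Lambda_m(\ell)/(\ell h_0^2)$. With $U_1,\dots,U_d$ independent and uniform on $\{1,\dots,g\}$, set
$$u=\sqrt\beta\sum_{l=1}^de_{(l-1)g+U_l}.$$
Then $|u|\le\sqrt{\beta m}\,2^{J+1}\le1/2$ and $2h_0^2\le\|u\|^2\le6h_0^2$. The function $u$ is non-decreasing on each interval $(i-1,i]$. Extending it by its boundary values and using (1), we see that the pair lies in the required class.

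Fix $l$ and condition on the other variables $U_{l'}$. Let $\mathbf p_a$ be the density of $\mathcal Y$ when $U_l=a$. For one observation, the $\chi^2$ divergence between two values of $U_l$ is at most $4\beta$. Hence $\int\mathbf p_a^2/\mathbf p_b\le(1+4\beta)^{4\ell}\le e^{32}$. By convexity of $t\mapsto1/t$,
$$\mathbb E\sum_a\mathbb P\big(U_l=a\mid\mathcal Y,(U_{l'})_{l'\ne l}\big)^2=\mathbb E\int\frac{g^{-2}\sum_a\mathbf p_a^2}{g^{-1}\sum_b\mathbf p_b}\le\frac1{g^3}\,\mathbb E\sum_{a,b}\int\frac{\mathbf p_a^2}{\mathbf p_b}\le\frac{e^{32}}g .$$
By Jensen's inequality, the same bound holds when conditioning on $\mathcal Y$ alone. The bound on the Gram matrix now gives $\mathbb E\|\mathbb E[u\mid\mathcal Y]\|^2\le3e^{32}\beta d/g\lesssim s_m$. ∎

Under this prior, the conditional density of a new observation given earlier ones $\mathcal Y$ is $1\pm\mathbb E[u\mid\mathcal Y]$ with respect to $M$. Its expected Kullback divergence from $M$ is therefore at most $Cs_m$.

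*Proof of (i).* The chain rule gives $\mathrm{KL}(\mathbf Q\|M^{\otimes2\ell})\lesssim\ell s_1$. Apply Lemma 1.

*Proof of (iii).* The two mixtures differ only in the law of $2r$ observations. Compare each with the mixture in which these observations are drawn from $M$. Revealing them last, the chain rule bounds both divergences by $Crs_m$. For small $c$, Pinsker's inequality puts the two original mixtures within total variation $1/2$. The two error probabilities then sum to at least $1/2$.

*Proof of (ii).* Let $M$ be uniform on $[0,m]$, and cut each unit interval into $g=\lfloor h_0^{-2}\rfloor$ equal cells. Choose one cell uniformly and independently in each unit interval. Let $u=-1$ on the left halves of the chosen cells, $u=1$ on their right halves, and $u=0$ elsewhere. Then $h^2=1/g$ and the pair belongs to $\mathcal C_m[h_0]$. For an independent copy $u'$, the variable $mg\langle u,u'\rangle$ is binomial with parameters $(m,1/g)$. Thus
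$$\mathrm{KL}(\mathbf Q\|M^{\otimes2\ell})\le\log\mathbb E(1+\langle u,u'\rangle)^{2\ell}\le\frac mg\,e^{2\ell/(mg)}.$$
The assumptions give $g\ge\ell^{2/3}/(2c\log\ell)\ge\sqrt\ell/(5c)$. For small $c$, they also give $2\ell/(mg)\le4c\log\ell\le\frac14\log g$. The divergence is then at most $mg^{-3/4}\le(5c)^{3/4}$, and Lemma 1 applies. ∎

## 7 Proofs of the upper bounds

### 7.1 Deviation inequalities

We use Bernstein's inequality in the following form. Consider independent variables, each within $b$ of its mean, with total variance $v$. With probability at least $1-2e^{-y}$, their sum is within $\sqrt{2vy}+2by/3$ of its mean.

Let $P',P''$ be laws with $h(P',P'')\le e_0$, and let $f$ be bounded. Expanding $p'-p''=(\sqrt{p'}-\sqrt{p''})^2+2\sqrt{p''}(\sqrt{p'}-\sqrt{p''})$ gives the inequalities behind robust Hellinger tests [3]:
$$|P'f-P''f|\le2e_0\sqrt{2P''f^2}+2e_0^2\|f\|_\infty,\qquad P'f^2\le2P''f^2+4e_0^2\|f\|_\infty^2. \tag{6}$$

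**Lemma 3.** *Let $Z_1,\dots,Z_N$ be independent, with atomless average law $M$ and empirical law $M_N$.*

*(i) With probability at least $1-e^{-y}$, for every power of two $j\in[k_0,N/2]$, both $M(-\infty,Z_{(j)}]$ and $M(Z_{(N-j)},\infty)$ lie in $[0.9j/N,\,1.1j/N]$.*

*(ii) Let $\epsilon_N=C(\Lambda_m(N)+y)/N$. With probability at least $1-2e^{-y}$, every union $E$ of at most $2m$ intervals satisfies $M_N(E)\le2M(E)+\epsilon_N$ and $M(E)\le2M_N(E)+\epsilon_N$.*

*Proof.* For (i), apply Chernoff's bound to the counts in half-lines of masses $0.9j/N$ and $1.1j/N$. For each $j$ and each tail, the failure probability is at most $2e^{-j/250}$. These sum to at most $e^{-y}$.

For (ii), cut the line into $N$ intervals of mass $1/N$. At most $e^{C\Lambda_m(N)}$ sets are unions of at most $2m$ runs of these intervals. Bernstein's inequality and a union bound prove the claim for them. Any $E$ lies between two such sets whose masses differ by at most $4m/N$. ∎

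**Lemma 4.** *Suppose the learner's samples are i.i.d. from $P$ and $Q$. Put $e_\pi^2=(6|\pi|+2y)/N$. With probability at least $1-e^{-y}$, every dyadic partition satisfies*
$$h(\hat P^\pi,P^\pi)\vee h(\hat Q^\pi,Q^\pi)\le e_\pi .$$

*Proof.* Condition on the elementary cells. Agrawal [1] proves that the empirical law $\hat p$ of $N_*$ draws from a law $p$ on $D$ points satisfies $\mathbb E\,e^{tN_*\mathrm{KL}(\hat p\|p)}\le(1-t)^{-(D-1)}$ for $0\le t<1$. Take $t=1/2$ and $N_*=N/2$, and use $\mathrm{KL}\ge2h^2$. For $|\pi|=D$, each inequality fails with probability at most $2^{D-1}e^{-3D-y}$. There are at most $4^D$ dyadic partitions with $D$ cells, and $\sum_{D\ge1}(8e^{-3})^D<1$. ∎

### 7.2 Analysis of the learner

**Proposition 3.** *Suppose the samples are independent, and i.i.d. from $P$ and $Q$. In each case below, with probability at least $1-8e^{-y}$, the learner returns a score with $S(f)\ge cs$.*

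*(a) $s=\kappa^2$ and $Ns\ge Cy$.*

*(b) $(P,Q)\in\mathcal S_R$, $s=h^2$ and $Cy\le Nh^2\le y2^y$. Here $c$ depends on $R$.*

*(c) $(P,Q)\in\mathcal M$, $s=h^2\wedge(Nh^4/\log N)$ and $Nh^2\ge Cy$.*

*(d) $s=H_m^2$ and $Ns\ge C(\Lambda_m(N)+y)$.*

#### Proof of (a)

By the Dvoretzky–Kiefer–Wolfowitz inequality [18], both empirical distribution functions are uniformly within $\sqrt{y/(2N)}$ of their means with probability at least $1-4e^{-y}$. The score (L1) then has $|\delta|\ge\kappa/2$. Since $V+|\delta|\le3/2$, we get $S\ge\kappa^2/6$. ∎

#### Proof of (b)

Constants may depend on $R$. Let $\Delta$ be the shift and $D=p\circ F^{-1}$. The assumption reads $|D'(t)|\le RD(t)/(t\wedge(1-t))$. In particular, $D(t)\asymp D(2^{-j})$ for $t\in[2^{-j-1},3\cdot2^{-j}]$ and $j\ge2$, and likewise in the upper tail.

Choose $J$ so that $\epsilon=2^{-J}\in(h^2/64,h^2/32]$. The bounds on $Nh^2$ ensure that (L2) uses this $J$. Put
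$$b_j=2^jD(2^{-j}),\qquad\Sigma=\sum_{j=2}^J2^{-j}b_j^2,$$
and let $\Sigma'$ be the corresponding sum for the upper tail. By reflection, assume $\Sigma\ge\Sigma'$.

*A bound on $h$.* Let $\chi(t)$ equal $0$ when $t\wedge(1-t)\le\epsilon$, equal $1$ when $t\wedge(1-t)\ge2\epsilon$, and be linear in between. The function $v=\sqrt p\,\chi(F)$ is absolutely continuous on $\mathbb R$. In Lebesgue norms, $\|\sqrt p-v\|_2^2\le4\epsilon$ and
$$\|v'\|_2^2=\int_0^1\big(\tfrac12\chi D'+\chi'D\big)^2\lesssim\int_\epsilon^{1-\epsilon}\frac{D(t)^2\,dt}{(t\wedge(1-t))^2}\lesssim\Sigma .$$
The triangle inequality gives $\sqrt2h\le4\sqrt\epsilon+|\Delta|\,\|v'\|_2$. As $4\sqrt\epsilon\le h/\sqrt2$,
$$h^2\lesssim\Delta^2\Sigma. \tag{7}$$

*The spacings.* Work on the event of Lemma 3(i) for the first sample, so that $2^jF(z_j)\in[0.9,1.1]$ for $1\le j\le J$. Integrating $1/D$ gives $1/(z_{j-1}-z_j)\asymp b_j$.

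Let $d_j=|F(z_j-\Delta)-F(z_j)|$. The density is of order $2^{-j}b_j$ where $F\in[2^{-j-1},2^{-j+1}]$. Hence $d_j\gtrsim2^{-j}(1\wedge|\Delta|b_j)$. Moreover, there is $c_1>0$ such that $|\Delta|b_j\le c_1$ implies $F(z_j-\Delta)\le2^{-j+1}$. The first fact gives
$$S(\mathbf 1\{\cdot\le z_j\})\ge\frac{d_j^2}{2.2\cdot2^{-j}+2d_j}\gtrsim2^{-j}(1\wedge|\Delta|b_j)^2. \tag{8}$$

*Case 1: $|\Delta|b_j>c_1$ for some $2\le j\le J$.* By (8) and (2), $2^{-j}\lesssim h^2\lesssim2^{-J}$. Thus $J-j$ is bounded and $b_J\asymp b_j$. Applying (8) at $J$ gives a returned score with $S\gtrsim h^2$.

*Case 2: $|\Delta|b_j\le c_1$ for all $2\le j\le J$.* All terms of $\delta(\varphi_J)$ have the same sign, so $|\delta(\varphi_J)|\gtrsim|\Delta|\Sigma$. Also
$$V(\varphi_J)\lesssim\sum_{i,j}b_ib_j2^{-(i\vee j)}\lesssim\Sigma,\qquad\|\varphi_J\|_\infty\lesssim\sum_jb_j\lesssim\sqrt{\Sigma/\epsilon}.$$
The first bound uses $2^{-(i\vee j)}=2^{-i/2}2^{-j/2}2^{-|i-j|/2}$, and the second uses Cauchy–Schwarz. By (7),
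$$S\big(\varphi_J/\|\varphi_J\|_\infty\big)\gtrsim(\Delta^2\Sigma)\wedge\big(|\Delta|\sqrt{\epsilon\Sigma}\big)\gtrsim h^2 .\qquad∎$$

#### An approximation inequality

Let $\pi$ be a partition. For a set $E$, let $E^\circ$ be the union of the cells contained in $E$. The cell average of $u$ exceeds $t$ on $\{u>t\}^\circ$, and is below $-t$ on $\{u<-t\}^\circ$. By (1),
$$h^2=\int_0^1\psi'(t)\,M(|u|>t)\,dt,$$
and the same formula holds for $h_\pi^2$ with the cell averages in place of $u$. Since $\int_0^1\psi'=1$, for $a,b\ge0$,
$$M(E^\circ)\ge aM(E)-b\ \text{ for all level sets }E\quad\Longrightarrow\quad h_\pi^2\ge ah^2-2b. \tag{9}$$

#### Proof of (c)

Let $\pi$ be the partition in (L3). It is dyadic and has at most $2\log_2N$ cells. On the event of Lemma 3(i) for the pooled sample, $M(I)/w_I\in[0.7,1.3]$ for every cell.

A level set $E$ is a half-line. Taking the last cut inside it shows that $M(E^\circ)\ge M(E)/3-k_0/N$. By (9), $h_\pi^2\ge h^2/4$.

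By Chernoff's bound, $\hat P(I)+\hat Q(I)\le6w_I$ for all cells, except with probability $\sum_Ie^{-Nw_I/2}\le e^{-y}$. The score $\hat f$ of (L3) is then not clipped. Let $f$ equal $(Q(I)-P(I))/(6w_I)$ on $I$, and put
$$\Gamma=(Q-P)f=\sum_I\frac{(Q(I)-P(I))^2}{6w_I}\asymp h_\pi^2\asymp h^2 .$$
We have $|f|\le1$ and $(P+Q)f^2\lesssim\Gamma$. Moreover, $\delta(\hat f)=(\hat Q-\hat P)f$. Conditionally on $\pi$, Bernstein's inequality shows that the latter lies in $[\Gamma/2,2\Gamma]$ with probability at least $1-2e^{-y}$.

Finally, Lemma 4 gives
$$V(\hat f)\le(P+Q)\hat f^2\le\sum_I\frac{(\hat Q(I)-\hat P(I))^2}{\hat Q(I)+\hat P(I)}\le4\hat h_\pi^2\lesssim h^2+\frac{\log N}N .$$
Therefore $S(\hat f)\gtrsim h^4/(h^2+N^{-1}\log N)$. ∎

#### Proof of (d)

We prove a stronger statement, which also serves for Theorem 2.

**Lemma 5.** *Let $0<\eta\le1/100$ and $NH_m^2\ge C_\eta(\Lambda_m(N)+y)$. With probability at least $1-3e^{-y}$, the partition (3) satisfies*
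$$h_{\hat\pi}^2\ge(1-4\eta)H_m^2,\qquad h(\hat P^{\hat\pi},P^{\hat\pi})\vee h(\hat Q^{\hat\pi},Q^{\hat\pi})\le\tfrac12\sqrt\eta\,h_{\hat\pi}.$$

*Proof.* Work on the events of Lemma 3(ii) and Lemma 4. The *size* of a cell is its number of elementary cells. We first construct a dyadic partition $\pi^*$ with
$$|\pi^*|\le C'_\eta\Lambda_m(N),\qquad h_{\pi^*}^2\ge(1-\eta/2)H_m^2-C\epsilon_N. \tag{10}$$

Suppose that $(P,Q)\in\mathcal C_m$. For a level set $E$, let $n(E)$ count the elementary cells that meet $E$. Then
$$n(E)\le NM_N(E)+2m\le2NM(E)+CN\epsilon_N .$$
Put $\zeta=\eta/16$. Starting from the whole line, split a cell of size $\sigma\ge2$ whenever it meets a level set $E$ with $\zeta n(E)\le m\sigma$.

To count the splits, fix $\sigma$. The level sets of each sign are nested, and a level set $E$ meets at most $n(E)/\sigma+2m$ dyadic cells of size $\sigma$. Hence at most $2m(\zeta^{-1}+2)$ cells of size $\sigma$ are split. This number is also at most $N/\sigma$. Summing over $\sigma$ gives the first part of (10).

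Now fix a level set $E$. A final cell that meets $E$ has size at most $1\vee(\zeta n(E)/m)$. At most $2m$ final cells meet both $E$ and its complement. Their union has empirical mass at most $(2\zeta n(E)+2m)/N$, and thus $M$-mass at most $8\zeta M(E)+C\epsilon_N$. By (9), the second part of (10) follows.

Suppose instead that $(P,Q)\notin\mathcal C_m$. Choose a partition $\pi_0$ into at most $m$ intervals with $h_{\pi_0}^2\ge(1-\eta/2)H_m^2$. Split every cell of size at least $2$ that meets two cells of $\pi_0$. At most $m\wedge(N/\sigma)$ cells of size $\sigma$ are split. At most $m$ final cells still meet two cells of $\pi_0$. They are elementary, so their total mass is at most $C\epsilon_N$. The common refinement of $\pi^*$ and $\pi_0$ has squared Hellinger distance at least $h_{\pi_0}^2$, and these cells contribute at most their mass to it. This proves (10) again.

For large $C_\eta$, (10) gives $h_{\pi^*}^2\ge(1-\eta)H_m^2$ and $24e_{\pi^*}^2/\eta\le\eta H_m^2$. By Lemma 4, $|\hat h_\pi-h_\pi|\le2e_\pi$, so
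$$|\hat h_\pi^2-h_\pi^2|\le\eta h_\pi^2+8e_\pi^2/\eta .$$
The penalty in (3) equals $16e_\pi^2/\eta$ up to an additive constant. Comparing $\hat\pi$ with $\pi^*$ yields
$$(1+\eta)h_{\hat\pi}^2-\frac{8e_{\hat\pi}^2}\eta\ge(1-\eta)h_{\pi^*}^2-\frac{24e_{\pi^*}^2}\eta\ge(1-3\eta)H_m^2 .$$
Thus $h_{\hat\pi}^2\ge(1-4\eta)H_m^2$ and $e_{\hat\pi}^2\le\eta h_{\hat\pi}^2/4$. ∎

Take $\eta=1/100$ and let $f$ be the score (L4). Then
$$\Gamma:=(\hat Q-\hat P)f=(\hat P+\hat Q)f^2\ge2\hat h_{\hat\pi}^2\ge2(0.9\,h_{\hat\pi})^2 .$$
Both Hellinger errors in Lemma 5 are thus at most $\sqrt\Gamma/25$. By (6), $|\delta(f)-\Gamma|\le\Gamma/4$ and $V(f)\le3\Gamma$. Hence $S(f)\gtrsim\Gamma\gtrsim H_m^2$. ∎

### 7.3 From scores to change-points

There are at most $n/(3N)$ windows of scale $N$, and $y_N\ge70$. Consequently,
$$\sum_W8y_N^2e^{-y_N}\le\sum_N\frac n{3N}\Big(\frac{N\alpha}n\Big)^5\le\frac\alpha2. \tag{11}$$

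**Proposition 4.** *There is an event $\mathcal B$, determined by folds 0 and 1 and of probability at least $1-\alpha/2$, on which the following holds. Every reported interval contains a change-point, and (NoSp) is satisfied.*

*Suppose further that $\tau_k$ lies in the central block of a window $W_0$ of scale $N_0\le\ell_k/100$, and that some $f\in\mathcal D_{W_0}$ has $N_0S(f)\ge10^6y_{N_0}$, relative to $(P_k,P_{k+1})$. Then a kept window $W$ of scale $N\le N_0$ contains $\tau_k$ in its core and no other change-point in its guard. It satisfies $NS(f_W)\ge16y_N$ and*
$$\mathbb P\big(|\hat\tau_W-\tau_k|\ge r\mid\text{folds }0,1\big)\le3\exp\Big(-\frac{r\,y_{N_0}}{12N_0}\Big).$$

*Proof.* **The event.** Condition on fold 0. Fix $W$ and $f\in\mathcal D_W$, and write $y=y_N$, $U=\sum g_i$ and $T=\sum g_i^2$. Put $\rho=\sqrt{yT}+y$ and $\bar\rho=\sqrt{y\,\mathbb ET}+y$. With probability at least $1-4e^{-y}$, Bernstein's inequality gives
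$$|U-\mathbb EU|\le3\bar\rho,\qquad|T-\mathbb ET|\le\tfrac12\mathbb ET+7y .$$
These imply $\bar\rho/5\le\rho\le4\bar\rho$. Let $\mathcal B$ be the event that, for all $(W,f)$, these bounds hold, together with Bernstein's bounds for the fold-1 sums of $f$ on $B_{a-2}$ and $B_{a+2}$. By (11), $\mathbb P(\mathcal B)\ge1-\alpha/2$. On $\mathcal B$,
$$|\mathbb EU|\ge403\bar\rho\quad\Longrightarrow\quad(4)\quad\Longrightarrow\quad|\mathbb EU|\ge17\bar\rho. \tag{12}$$

**No spurious estimate.** If $I_W$ contains no change-point, then $\mathbb EU=0$ and $W$ is inactive. Each kept core therefore contains a change-point. A true change-point nearest to $\hat\tau_W$ is at distance less than $9N$ from it, so it lies in $G_W$. The kept guards are disjoint, which proves (NoSp).

**Detection.** For $W_0$ and the given score, $\mathbb EU=N_0\delta$ and $\mathbb ET=N_0(V+\delta^2)\le2N_0\delta^2/S$. Since $S\le|\delta|$,
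$$\frac{\bar\rho}{|\mathbb EU|}\le\sqrt{\frac{2y_{N_0}}{N_0S}}+\frac{y_{N_0}}{N_0S}<\frac1{403}.$$
So $W_0$ is active. Its guard meets the guard of a kept window $W$ of scale $N\le N_0$, possibly $W_0$ itself. All points of $G_W$ are within $42N_0$ of $\tau_k$, so $G_W$ contains no other change-point. Since $W$ is active, $\tau_k\in I_W$.

**Quality of the selected score.** Now let $\delta,V,S$ refer to $f_W$, and let $y=y_N$. Suppose that $b$ of the $N$ test pairs straddle $\tau_k$. Then $\mathbb EU=b\delta$ and $\mathbb ET\ge bV$. By (12) and $b\le N$,
$$N\delta^2\ge289\,yV,\qquad N|\delta|\ge17y .$$
Hence $S\ge16y_N/N\ge16y_{N_0}/N_0$. The blocks $B_{a-2}$ and $B_{a+2}$ have laws $P_k$ and $P_{k+1}$. The errors of $\mu_-$ and $\mu_+$ are therefore at most $\sqrt{2yV/N}+2y/N\le|\delta|/4$.

**Localization.** Condition on folds 0 and 1. The signed summands in step 4 are independent. Their mean is at most $-|\delta|/4$ before $\tau_k$, and at least $|\delta|/4$ from $\tau_k$ onwards. Let $\xi$ be a summand of the second kind and $\lambda=|\delta|/(8(V+|\delta|))$. Using $e^t\le1+t+t^2$ for $|t|\le1$,
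$$\mathbb Ee^{-\lambda\xi}\le\exp(-\lambda|\delta|/4+\lambda^2V)\le e^{-S/64}.$$
If $\hat\tau_W\ge\tau_k+r$, then the sum of the first $j$ such summands is non-positive for some $j\ge\lfloor r/3\rfloor$. By the maximal inequality for non-negative supermartingales, this has probability at most $e^{-\lfloor r/3\rfloor S/64}$. The left side is symmetric. Since $S\le2$, the total is at most $3e^{-rS/192}$. ∎

### 7.4 Proof of Theorem 1

Fix $k$ and $s$ as in the theorem, and put $s'=c_0s$ for a small constant $c_0$. Let $N_1$ be the largest power of two not exceeding $\ell_k/100$. Let $N_0$ be the smallest power of two with $N_0s'\ge10^6y_{N_0}$. Since $y_{N_1}\lesssim x_{\ell_k}$, condition (5) with $C$ large gives $N_0\le N_1$. By minimality,
$$10^6y_{N_0}\le N_0s'\le4\cdot10^6y_{N_0}. \tag{13}$$
Let $W_0$ and $W_1$ be the windows of scales $N_0$ and $N_1$ whose central blocks contain $\tau_k$. For both, the training samples are i.i.d. from $P_k$ and $P_{k+1}$.

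In cases (a), (c) and (d), Proposition 3 applies to $W_1$. With probability at least $1-8e^{-y_{N_1}}$, it provides a score in $\mathcal D_{W_0}$ with $S(f)\ge s'$.

In case (b), apply Proposition 3 to $W_0$. By (13), its assumptions hold once $y_{N_0}$ exceeds a constant depending on $R$. This is so when $C$ is large. Indeed, $n/N_0\le e^{y_{N_0}}$, so (13) gives $\ell_ks'\le4\cdot10^6y_{N_0}e^{y_{N_0}}$.

For each $k$ and each applicable case, we need one such learning event. In case (d), take the admissible $m$ with the largest $s$. In case (b), take the smallest admissible $R$. A given window is used by at most one $k$, so the total failure probability is at most $\sum_W32e^{-y_N}\le\alpha/2$ by (11).

Let $\mathcal A$ be the intersection of these events with $\mathcal B$. It is determined by folds 0 and 1. Proposition 4 gives (NoSp), and with (13) it gives (Loc). Finally, $N_0\ge1/s$, so the reported interval has length at most $9N_0\lesssim y_{N_0}/s\lesssim s^{-1}\log(ns/\alpha)$. ∎

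### 7.5 Proof of Theorem 2

Write $\tau,\ell,h,P,Q$ for $\tau_k,\ell_k,h_k,P_k,P_{k+1}$. We will choose a small $\gamma$, a large $z\ge1$, a small $\eta$, and large $A$ and $C_\varepsilon$, in this order.

**Reduction to a fixed window.** Theorem 1(d) applies with $s=h^2$. By Proposition 4, (2) and (13), on $\mathcal A$ the selected window satisfies
$$\tau\in I_W,\qquad4\le Nh^2/y_N\le C .$$
The ratio $N/y_N$ at least doubles from one scale to the next. Only a universally bounded number of windows thus satisfy these conditions. It suffices to show, for each fixed such window, that $\mathbb E\|\hat\nu_W-\nu_k^*\|_{TV}$ can be made arbitrarily small. Here $\hat\nu_W$ is computed whether or not $W$ is kept.

For such a window, $N'h^2\asymp Am\log(n/\alpha)$ and $Nh^2\lesssim\log(n/\alpha)$. For large $C_\varepsilon$, we have $N'+15N<\ell$. The training samples are then i.i.d. from $P$ and $Q$, and independent of the data in $J_W$. Also $y_N\ge\log(\ell/N)\ge z$. With $w=\lceil z/h^2\rceil$, it follows that $[\tau-w,\tau+w]\subset J_W$.

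For large $A$, Lemma 5 applies with $y=\log(1/\eta)$. Its conclusion fails with probability at most $3\eta$. Condition on training samples for which it holds, and write $\pi=\hat\pi$.

**An approximating pair.** On the cells, put $\tilde P=(1-\eta)\hat P^\pi+\eta\hat Q^\pi$ and $\tilde Q=(1-\eta)\hat Q^\pi+\eta\hat P^\pi$. By convexity of $h^2$, these are within $2\sqrt\eta\,h$ of $\hat P^\pi$ and $\hat Q^\pi$. Hence $|h(\tilde P,\tilde Q)-h|\lesssim\sqrt\eta\,h$.

Let $\mathsf K$ be the kernel that draws a point in a cell $I$ from the conditional law of whichever of $P,Q$ gives $I$ more mass. Then
$$h^2(P,\mathsf KP^\pi)+h^2(Q,\mathsf KQ^\pi)\le\sum_I\sqrt{P(I)Q(I)}\;h^2\big(P(\cdot|I),Q(\cdot|I)\big)=h^2-h_\pi^2\le4\eta h^2 .$$
So $P^\circ=\mathsf K\tilde P$ and $Q^\circ=\mathsf K\tilde Q$ satisfy
$$dQ^\circ=\omega\,dP^\circ,\qquad h(P,P^\circ)\vee h(Q,Q^\circ)\le5\sqrt\eta\,h. \tag{14}$$

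Put $\xi=\sqrt\omega-1$, so that $|\xi|\le\eta^{-1/2}$. On each cell, $\xi$ has the sign of $\hat Q(I)-\hat P(I)$. Therefore $\hat P\xi\le\tilde P\xi=-h^2(\tilde P,\tilde Q)$. Also $\hat P\xi^2\le2\tilde P\xi^2\lesssim h^2$. By (6), $P\xi\le-(1-C\sqrt\eta)h^2$. By symmetry, for small $\eta$,
$$P\omega^{1/2}\le1-h^2/2,\qquad Q\omega^{-1/2}\le1-h^2/2. \tag{15}$$

**Distant positions.** Put $L(t)=\nu_k^*(t)/\nu_k^*(\tau)$ and $\hat L(t)=\hat\nu_W(t)/\hat\nu_W(\tau)$, extended by zero outside their domains. By (15) and the definition of $h$, the four sequences $e^{jh^2/2}L(\tau\pm j)^{1/2}$ and $e^{jh^2/2}\hat L(\tau\pm j)^{1/2}$ are non-negative supermartingales starting at $1$. With probability at least $1-4e^{-z/4}$, none exceeds $e^{z/4}$. In that case,
$$\sum_{|t-\tau|>w}\big(L(t)+\hat L(t)\big)\lesssim e^{-z/2}/h^2. \tag{16}$$

**Nearby positions.** For $|t-\tau|\le w$, let $\mathbf p_t$ and $\mathbf p^\circ_t$ be the joint densities of $(Y_i)_{\tau-w\le i<\tau+w}$ with a change at $t$, under $(P,Q)$ and $(P^\circ,Q^\circ)$. Put $\Xi=\mathbf p_\tau^\circ/\mathbf p_\tau$. Then $L(t)=\mathbf p_t/\mathbf p_\tau$ and $\Xi\hat L(t)=\mathbf p_t^\circ/\mathbf p_\tau$. By (14) and subadditivity of $h^2$ over products,
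$$\mathbb E|L(t)-\Xi\hat L(t)|\le\int|\mathbf p_t-\mathbf p_t^\circ|\lesssim\sqrt{\eta z}.$$
Taking $t=\tau$ shows that $\Xi\le2$ except with probability $C\sqrt{\eta z}$. By Markov's inequality, except with probability $\eta^{1/4}$,
$$\sum_{|t-\tau|\le w}|L(t)-\Xi\hat L(t)|\lesssim\eta^{1/4}z^{3/2}/h^2. \tag{17}$$

**Normalization.** For $0\le j\le\gamma/h^2$,
$$\mathbb P\big(L(\tau+j)<\tfrac14\big)\le4\,\mathbb E\big(1-\sqrt{L(\tau+j)}\big)^2\le8jh^2\le8\gamma .$$
With probability at least $1-16\gamma$, at least half of these values are at least $1/4$. Then $\sum_tL(t)\ge\gamma/(8h^2)$.

On the intersection of the above events, (16) and (17) give
$$\|\hat\nu_W-\nu_k^*\|_{TV}\le\frac{\sum_t|L(t)-\Xi\hat L(t)|}{\sum_tL(t)}\lesssim\frac{\eta^{1/4}z^{3/2}+e^{-z/2}}\gamma .$$
The complement has probability at most $3\eta+4e^{-z/4}+C\sqrt{\eta z}+\eta^{1/4}+16\gamma$. Choosing the parameters in the stated order makes both quantities arbitrarily small. ∎
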